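# A short proof of finite-time blowup for the unforced IPM equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Dai and of Zheng that a smooth solution of the two-dimensional incompressible porous media equation can blow up in finite time without forcing. We write down the density at the singular time and show that the time-reversed flow smooths it instantly. The key step is a nonlinear stability estimate with polynomial loss, which makes the Gevrey analysis of the earlier proofs unnecessary. The same proof gives blowup on the plane from compactly supported data.

## 1. Introduction

Let $\Omega$ be $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ or $\mathbb R^2$. The incompressible porous media (IPM) equation is
$$
\rho_t+u\cdot\nabla\rho=0,\qquad u=-\nabla\pi-\rho e_2,\qquad \operatorname{div}u=0. \tag{1}
$$

**Theorem.** *There is an odd $\rho_{\rm in}\in C_c^\infty(\Omega)$ whose smooth solution of (1) has maximal lifespan $T_*=\frac12$ and satisfies*
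$$
\partial_{x_2}\rho(t,0)\to+\infty,\qquad \partial_{x_1}u_1(t,0)\to+\infty\qquad\text{as }t\uparrow T_*.
$$
*For $t<T_*$ we have $\|u(t)\|_{L^2}\le\|\rho(t)\|_{L^2}=\|\rho_{\rm in}\|_{L^2}$. As $t\uparrow T_*$, the density converges in every $C^\alpha$, $0<\alpha<1$, to $-\sum_j w_j$, where the $w_j$ are given explicitly by (10).*

### Previous results

Córdoba and Martínez-Zoroa [CMZ] proved blowup for IPM on $\mathbb R^2$ with a source in $L^\infty_tC^\infty_x$. Alpöge, Buckmaster and Coiculescu [ABC] obtained a space-time smooth source on $\mathbb T^2$. Unforced blowup on $\mathbb T^2$ is due to Dai [D, Theorem 1.1] and Zheng [Z, Theorem 1.1], who adapt ideas from OpenAI's construction for the Euler equation [O]. Zheng also proves $C^\alpha$ convergence to a terminal density. These are the only two proofs I know.

Both proofs add waves of increasing frequency $\lambda$ to an exact solution. They remove each residual by a Gronwall argument whose loss is exponential in the size of the coefficients. To absorb that loss, they expand each wave to order $\lfloor\lambda^\nu\rfloor$, with $\nu>0$. This requires Gevrey bounds, uniform in the order, for the expansion coefficients, the Darcy operator, the exact correction and the flow maps.

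### What is new

1. **Nonlinear stability with polynomial loss** (Lemmas 3(b) and 4). In [D, Z], a one-sided bound on the pressure Hessian controls the linear equations in the expansion. We show that it also controls the nonlinear equation. An expansion of one fixed order then suffices for the whole induction. Higher orders serve only to show that the limit is smooth, and the dependence of constants on the order is irrelevant. No Gevrey estimate is needed.
2. **One explicit Cauchy problem.** Equation (1) is invariant under $\rho(t)\mapsto-\rho(T-t)$. We place all the waves at the singular time and solve away from it. No initial corrections have to be selected, and no stationary starting solution is needed. All the solutions live on the same time interval.
3. **A local expansion.** We write each wave as the Laplacian of a compactly supported potential. Darcy's law then holds exactly, and no nonlocal operator has to be expanded.

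The explicit terminal density and the case $\Omega=\mathbb R^2$ are by-products. I have not found them in the literature.

### What is borrowed

The mechanism, in which each nearly vertical wave rotates the next, is from [CMZ]. The one-sided pressure bound, the asymmetric profile that preserves it, and the displacement estimate (Lemma 2) come from [O] and were adapted to IPM in [D, Z]. The latter two papers also contain the amplitude identity in (8), the mean/oscillation hierarchy, and versions of Lemmas 3(a) and 5.

Ray equations for ideal fluids go back to [FV, LH]. Solving backward from finitely many layers and passing to the limit is the strategy of [CMZZ]. Correcting a high-order approximation by a stability estimate is classical; see for example [G].

Everything is proved below, apart from the standard facts stated in Section 2.

## 2. Notation and standard facts

Write $v^\perp=(-v_2,v_1)$, $n(\theta)=(\sin\theta,\cos\theta)$ and $(\nabla u)_{ij}=\partial_ju_i$. Tensors carry the operator norm. A function of $(t,x)$ is *smooth* if it is $C^\infty$ in time with values in every $H^k(\Omega)$. On the time interval under consideration, put
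$$
\|f\|_k=\sup_t\|f(t)\|_{H^k},\qquad \|f\|_\infty=\sup_{t,x}|f|.
$$
The symbol $P(s)$ stands for $(2+s)^c$. The exponent $c$ in $P$, and constants $C$, may change from line to line and depend only on the number of derivatives involved.

Darcy's law says that $u=\mathcal T\rho$, where $\mathcal Tr$ is the Leray projection of $-re_2$. Its symbol is
$$
m(\xi)=-\frac{\xi_1\xi^\perp}{|\xi|^2}=\frac{\xi_2\xi}{|\xi|^2}-e_2,\qquad m(0)=-e_2 .
$$
Thus $|m|\le1$ and $m(\xi)\cdot\xi=0$. Define the Fourier multipliers
$$
B[\rho]=\nabla^3(-\Delta)^{-1}\rho,\qquad H[\rho]=B[\rho](e_2,\cdot,\cdot)=\nabla^2\pi .
$$
The tensor $B[\rho]$ is symmetric, and $\|B[\rho]\|_\infty\le C\|\rho\|_3$. Comparing symbols gives
$$
\mathcal T(-\Delta\Phi)=\nabla^\perp\partial_1\Phi,\qquad B[-\Delta\Phi]=\nabla^3\Phi, \tag{2}
$$
and, with $B=B[\rho]$ and $H=H[\rho]$,
$$
\nabla u=-H-e_2\otimes\nabla\rho,\qquad \operatorname{tr}H=-\partial_2\rho,\qquad v\cdot(\nabla u)w=-B(e_1,v^\perp,w). \tag{3}
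$$

We use two standard facts.

**Local theory** (see [CGO], [KY, Section 2]). Data in $\bigcap_kH^k$ have a unique smooth solution, which continues as long as its $H^3$ norm stays bounded. The solution conserves $\|\rho\|_{L^2}$. Odd data give odd $\rho$ and $u$, so the origin is then a fixed particle. Linear transport equations with smooth velocity and source, and with a linear term bounded on every $H^k$, have smooth solutions on the whole time interval.

**The commutator bound.**
$$
\|\mathcal T(a\,\partial_if)-a\,\mathcal T\partial_if\|_{L^2}\le C\|a\|_{C^3}\|f\|_{L^2}. \tag{4}
$$
On $\mathbb T^2$ this follows from Young's inequality, because $|m(k)-m(l)|\,|l|\le C|k-l|$ and $\sum_k|k||\hat a(k)|\le C\|a\|_{C^3}$. On $\mathbb R^2$ it is Calderón's commutator theorem [C], which holds even with $\|\nabla a\|_{L^\infty}$ in place of $\|a\|_{C^3}$.

**Definition.** A smooth solution of (1) on $[0,T]$, with $T\le1$, is *admissible* if $H[\rho]\ge-I$ everywhere.

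## 3. Polynomial estimates for admissible solutions

In Lemmas 1–3, $\rho$ is admissible and $X$ is its flow, with $X(0,y)=y$. We write
$$
D_t=\partial_t+u\cdot\nabla,\qquad Lr=D_tr+\mathcal Tr\cdot\nabla\rho .
$$

**Lemma 1.** *For $k\ge0$ and all $t$, we have $\|DX\|_{C^k}+\|D(X^{-1})\|_{C^k}\le P(\|\rho\|_{k+3})$.*

*Proof.* The density is transported, so
$$
\partial_tX=-\nabla\pi(t,X)-\rho(0,y)e_2. \tag{5}
$$
For a unit vector $z$, the vector $w=DX\,z$ therefore solves $\dot w=-Hw-(z\cdot\nabla\rho(0,y))e_2$. Admissibility gives $\frac d{dt}|w|\le|w|+\|\nabla\rho\|_\infty$, which bounds $DX$. Since $\det DX=1$, we have $|(DX)^{-1}|=|DX|$.

For $|\gamma|\ge2$, we have $\partial_t\partial^\gamma X=(\nabla u\circ X)\,\partial^\gamma X+Q_\gamma$. Here $Q_\gamma$ is a polynomial in $(\nabla^lu)\circ X$ for $l\le|\gamma|$, and in the derivatives of $X$ of orders $1,\dots,|\gamma|-1$. The fundamental matrix of this equation is $DX$, so
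$$
\partial^\gamma X(t)=DX(t)\int_0^tDX(s)^{-1}Q_\gamma(s)\,ds .
$$
Induction and $\|u\|_{C^{k+1}}\le C\|\rho\|_{k+3}$ give the bound for $DX$. For the inverse, differentiate $D(X^{-1})=(\operatorname{adj}DX)\circ X^{-1}$ repeatedly. ∎

**Lemma 2.** *Every smooth $r$ satisfies $\|r\|_0\le(1+2\|\nabla\rho\|_\infty)\big(\|r(0)\|_{L^2}+\|Lr\|_0\big)$.*

*Proof.* Define a vector field $\zeta$ by
$$
D_t\zeta-(\nabla u)\zeta=\mathcal Tr,\qquad \zeta(0)=0.
$$
Taking the divergence gives $D_t\operatorname{div}\zeta=0$, so $\operatorname{div}\zeta=0$.

Put $b=r+\zeta\cdot\nabla\rho$. Since $D_t\nabla\rho=-(\nabla u)^T\nabla\rho$, we have $D_tb=Lr$. Hence $\|b\|_0\le\|r(0)\|_{L^2}+\|Lr\|_0$.

Write $\mathcal Tr=-\nabla q-re_2$. By (3),
$$
D_t\zeta=-H\zeta-\nabla q-be_2 .
$$
Pairing with $\zeta$ removes $\nabla q$ and gives $\frac d{dt}\|\zeta\|_{L^2}\le\|\zeta\|_{L^2}+\|b\|_{L^2}$. Thus $\|\zeta\|_0\le2\|b\|_0$. The claim follows from $r=b-\zeta\cdot\nabla\rho$. ∎

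**Lemma 3.** *For every $k\ge0$:*

*(a) $\|r\|_k\le P(\|\rho\|_{k+6})\big(\|r(0)\|_{H^k}+\|Lr\|_k\big)$ for every smooth $r$;*

*(b) $\|\rho\|_k\le P\big(\|\rho\|_6+\|\rho(0)\|_{H^k}\big)$.*

*Proof.* Let $k\ge1$. For a unit vector $z$, let $Z=(DX\,z)\circ X^{-1}$, so that $D_tZ=(\nabla u)Z$. Put
$$
\partial_Z^lf=(\nabla^lf)(Z,\dots,Z).
$$
No derivative falls on $Z$ in this expression. These operators obey the Leibniz rule.

A symmetric $k$-linear form on $\mathbb R^2$ is determined by its diagonal values at $k+1$ fixed, pairwise nonparallel unit vectors $z$. Apply this to the form $\nabla^kr(DX\,\cdot,\dots,DX\,\cdot)$. The bound on $(DX)^{-1}$, and Lemma 2 applied to each $\partial_Z^kr$, then give
$$
\|r\|_k\le P(\|\rho\|_3)\Big(\|r\|_0+\|r(0)\|_{H^k}+\max_z\|L\partial_Z^kr\|_0\Big). \tag{6}
$$

Now expand $\partial_Z^k(u\cdot\nabla r)$ by the Leibniz rule. The term with exactly one derivative on $u$ is $k(\nabla^kr)(D_tZ,Z,\dots,Z)$. This is also the term produced in $D_t\partial_Z^kr$ when $D_t$ falls on $Z$. The two cancel in the commutator, and so
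$$
L\partial_Z^kr=\partial_Z^kD_tr+(\partial_Z^k\mathcal Tr)\cdot\nabla\rho-\sum_{l=2}^k\binom kl\,\partial_Z^lu\cdot\partial_Z^{k-l}\nabla r+E, \tag{7}
$$
where $E=(\mathcal T\partial_Z^kr-\partial_Z^k\mathcal Tr)\cdot\nabla\rho$. The coefficients of $\partial_Z^k$ are monomials in $Z$. By (4) and Lemma 1,
$$
\|E\|_0\le P(\|\rho\|_6)\|r\|_{k-1}.
$$

(a) The first two terms on the right of (7) add up to
$$
\partial_Z^kLr-\sum_{l=1}^k\binom kl\,\partial_Z^{k-l}\mathcal Tr\cdot\partial_Z^l\nabla\rho .
$$
Hence $\|L\partial_Z^kr\|_0\le P(\|\rho\|_{k+6})(\|Lr\|_k+\|r\|_{k-1})$. Apply (6) and induct on $k$, starting from Lemma 2.

(b) We may assume $k\ge7$. Take $r=\rho$ in (7). The first term vanishes, and the second cancels the summand $l=k$.

Each remaining summand contains derivatives of $u$ and $\rho$ of orders $l$ and $k+1-l$, where $2\le l\le k-1$. Both orders are at most $k-1$. The smaller is at most $(k+1)/2\le k-3$, so that derivative is bounded in $L^\infty$ by $C\|\rho\|_{k-1}$. Thus (6) gives
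$$
\|\rho\|_k\le P\big(\|\rho\|_{k-1}+\|\rho(0)\|_{H^k}\big).
$$
Induct on $k$. ∎

**Lemma 4 (stability).** *There is an absolute integer $\kappa\ge2$ with the following property. Let $\Lambda\ge\kappa$, let $\sigma$ be smooth on $[0,1]$, and put $R=\sigma_t+\mathcal T\sigma\cdot\nabla\sigma$. Suppose that*
$$
H[\sigma]\ge-\tfrac12I,\qquad \|\sigma\|_7\le\Lambda,\qquad \|R\|_0\le\Lambda^{-\kappa}.
$$
*Then the solution $\rho$ with $\rho(0)=\sigma(0)$ exists and is admissible on $[0,1]$, and*
$$
\|\rho-\sigma\|_6\le\Lambda^{-2},\qquad \|\rho-\sigma\|_0\le\Lambda^2\|R\|_0 .
$$

*Proof.* Put $r=\rho-\sigma$. Consider an interval $[0,T]\subset[0,1]$ on which $\rho$ exists and $\|r\|_6\le\Lambda^{-2}$. If $\kappa$ is large, $\rho$ is admissible there. Lemma 3(b) then gives $\|r\|_7\le\Lambda^c$ with an absolute exponent $c$.

Linearizing about $\rho$, we have $Lr=\mathcal Tr\cdot\nabla r-R$ and $r(0)=0$. By Lemma 2,
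$$
\|r\|_0\le C\Lambda\big(\Lambda^{-2}\|r\|_0+\|R\|_0\big).
$$
For large $\kappa$ this implies $\|r\|_0\le\Lambda^2\|R\|_0$. By interpolation,
$$
\|r\|_6\le C\|r\|_0^{1/7}\|r\|_7^{6/7}\le C\Lambda^{(2-\kappa+6c)/7}\le\tfrac12\Lambda^{-2},
$$
again for large $\kappa$. Continuity and the continuation criterion extend these bounds to $[0,1]$. ∎

## 4. Adding one wave

Throughout this section, $\rho$ is admissible on $[0,1]$.

### Direction and amplitude

Given an initial angle $\vartheta$, define $\xi$ and $\mu>0$ by
$$
\xi\circ X=(DX)^{-T}n(\vartheta),\qquad D_t\mu+(m(\xi)\cdot\nabla\rho)\,\mu=0,\qquad \mu(0)=1 .
$$
Put $A=\mu|\xi|$ and $p=\xi/|\xi|=n(\beta)$, where $\beta$ is continuous and $\beta(0)=\vartheta$. Then
$$
D_t\beta=-B(e_1,p^\perp,p^\perp),\qquad D_t\log A=-B(e_2,p^\perp,p^\perp). \tag{8}
$$

Indeed, $D_t\xi=-(\nabla u)^T\xi$, so $D_t\beta=p\cdot(\nabla u)p^\perp$. By (3), this is the first identity. Also by (3),
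$$
D_t\log|\xi|=p\cdot Hp+p_2\,p\cdot\nabla\rho,\qquad D_t\log\mu=-p_2\,p\cdot\nabla\rho-\operatorname{tr}H .
$$
The sum is $-p^\perp\cdot Hp^\perp$, which is the second identity.

Admissibility, Lemma 1 and integration of (8) along trajectories give
$$
D_t\log A\le1,\qquad A\le3,\qquad |\nabla_y(\beta\circ X)|+|\nabla_y((\log A)\circ X)|\le P(\|\rho\|_4). \tag{9}
$$

The next lemma says that a background wave with small tilt $\theta$ damps the new wave by a factor exponentially small in $1/|\theta|$.

**Lemma 5 (damping).** *Let $\rho$ be odd, $0<|\theta|\le\frac1{100}$, $h>0$ and $\tau=(h|\theta|^3)^{-1}\le1$. Suppose that*
$$
|B(t,0)-h\,n(\theta)^{\otimes3}|\le h\theta^4\qquad(0\le t\le\tau),
$$
*and take $\vartheta=-\theta^3$. Then there is $t_*\le\tau$ such that*
$$
|\beta(t,0)|\le1\quad(0\le t\le t_*),\qquad \log A(t,0)\le1-\frac1{5|\theta|}\quad(t_*\le t\le1).
$$

*Proof.* Work at the fixed particle $x=0$, and put $S=h\sin^2(\theta-\beta)$. By (8), on $[0,\tau]$,
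$$
|\dot\beta+S\sin\theta|\le h\theta^4,\qquad \Big|\frac d{dt}\log A+S\cos\theta\Big|\le h\theta^4 .
$$
These inequalities are invariant under $(\beta,\theta)\mapsto(-\beta,-\theta)$, so assume $\theta>0$.

While $-1\le\beta\le0$, we have $S\ge\frac h2(\theta-\beta)^2\ge\frac h2\theta^2$. Therefore
$$
\tfrac12\theta S\le-\dot\beta\le2\theta S,\qquad \frac d{dt}\log A\le-\frac S2\le\frac{\dot\beta}{4\theta}.
$$
So $\beta$ decreases, and $\frac d{dt}(\theta-\beta)^{-1}\le-h\theta/4$. Since $(\theta-\beta(0))^{-1}\le1/\theta$, the angle $\beta$ reaches $-1$ at a time $t_*\le4/(h\theta^2)<\tau$. At that time,
$$
\log A\le-\frac{1-\theta^3}{4\theta}\le-\frac1{5\theta}.
$$
For later times, use the first inequality in (9). ∎

### An expansion of finite order

Let $a\in C_c^\infty(\{|x|<1\})$, and let $F\in C^\infty(\mathbb R)$ be $2\pi$-periodic. Put
$$
K_t=X(t,\operatorname{supp}a),\qquad \tilde a=a\circ X^{-1},\qquad \phi=n(\vartheta)\cdot X^{-1}.
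$$
The phase $\phi$ is used only on the image of the unit disc. There it is well defined on the torus too, and it satisfies $\nabla\phi=\xi$ and $D_t\phi=0$.

**Lemma 6.** *For every integer $N\ge2$ and every $\lambda\ge1$, there is a smooth $\sigma$ on $[0,1]$ with*
$$
\sigma(0)=\rho(0)-\lambda^{-3}\Delta\big[a(x)F(\lambda\,n(\vartheta)\cdot x)\big]
$$
*and the following property. For each $k$ there is an integer $c\ge k$, depending only on $N$ and $k$, such that, with*
$$
\Theta=(2+\|\rho\|_c+\|a\|_{C^c}+\|F\|_{C^c})^c,
$$

*(i) $\|\sigma_t+\mathcal T\sigma\cdot\nabla\sigma\|_0\le\Theta\lambda^{-N}$;*

*(ii) $\big\|B[\sigma]-B[\rho]-\tilde aAF'''(\lambda\phi)\,p^{\otimes3}\big\|_\infty\le\Theta\lambda^{-1}$;*

*(iii) $\|\sigma(t)-\rho(t)\|_{H^l\cap C^l}\le\Theta\big(\lambda^{-2}+\lambda^{l-1}\sup_{K_t}A(t)\big)$ for $0\le l\le k$ and all $t$.*

*Proof.* **Coefficient classes.** We construct functions of $(t,x,\omega)$ that are $2\pi$-periodic in $\omega$ and independent of $\lambda$. Here a *polynomial bound* means a bound of the form $\Theta$, where $c$ depends only on the step of the construction and the number of derivatives taken. Call a function

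- *tame* if each of its $(t,x,\omega)$-derivatives has a polynomial bound in $L^\infty$;
- *slow* if it is independent of $\omega$ and each of its $(t,x)$-derivatives has a polynomial bound in $\|\cdot\|_0$;
- *fast* if it equals $\mu G$, where $G$ is tame and vanishes for $x\notin K_t$.

Derivatives of order zero are included. For the solutions of evolution equations below, it suffices to bound the $(x,\omega)$-derivatives, since the equations then bound the time derivatives.

The functions $\rho$ and $u$ are slow. By Lemma 1, $\xi$, $|\xi|^{-1}$, $\tilde a$ and $\log\mu$ are tame. By (9), $\mu\le3|\xi|^{-1}$, so $\mu$ is tame too.

It follows that slow and fast functions are tame, and that each class is closed under sums, products and derivatives. A tame multiple of a fast function is fast, and $\mathcal T$ preserves slowness. Since $K_t$ has bounded area, the $\omega$-average $\langle f\rangle$ of a fast function $f$ is both slow and fast.

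Put $L_0=D_t+m(\xi)\cdot\nabla\rho$. With zero initial data, we can solve two equations within these classes:

- If $f$ is slow, the solution of $Ls=f$ is slow, by Lemma 3(a).
- If $f$ is fast, the solution of $L_0b=f$ is fast. Indeed, $L_0(\mu G)=\mu D_tG$, so we integrate along the flow and use Lemma 1. If $\langle f\rangle=0$, then $\langle b\rangle=0$.

**The ansatz.** Let $\varepsilon=1/\lambda$, $G^\lambda(t,x)=G(t,x,\lambda\phi(t,x))$ and $d=\xi\partial_\omega+\varepsilon\nabla$. Then $\varepsilon\nabla(G^\lambda)=(dG)^\lambda$. For fast $\Psi_i$ and slow $s_i$, set
$$
\Psi=\sum_{i=1}^N\varepsilon^i\Psi_i,\qquad s=\sum_{i=2}^N\varepsilon^is_i,\qquad r=s-d\cdot d\,\Psi,\qquad v=\mathcal Ts+d^\perp d_1\Psi,
$$
and let
$$
\sigma=\rho+r^\lambda=\rho+s-\varepsilon^2\Delta(\Psi^\lambda).
$$
By (2), $\mathcal T(r^\lambda)=v^\lambda$ exactly. The residual of $\sigma$ is therefore $\mathcal R^\lambda$, where
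$$
\mathcal R=D_tr+v\cdot\nabla\rho+v\cdot\nabla r+\varepsilon^{-1}(v\cdot\xi)\,\partial_\omega r .
$$
This is a polynomial $\sum_{i\ge1}\varepsilon^i\mathcal R_i$. Each coefficient is the sum of a slow and a fast function.

**Choice of coefficients.** Put $b_i=-|\xi|^2\partial_\omega^2\Psi_i$ and $s_1=0$. Up to terms determined by $\Psi_1,\dots,\Psi_{i-1}$, the coefficients of $\varepsilon^i$ in $r$, $v$ and $v\cdot\xi$ are, respectively,
$$
s_i+b_i,\qquad \mathcal Ts_i+m(\xi)b_i,\qquad \xi\cdot\mathcal Ts_i .
$$
In particular, $v\cdot\xi$ has no term of order $\varepsilon$. Hence $\mathcal R_1=L_0b_1$, and for $2\le i\le N$,
$$
\mathcal R_i=Ls_i+L_0b_i+(\xi\cdot\mathcal Ts_i)\,\partial_\omega b_1-f_i .
$$
Here $f_i$ is slow plus fast, and is determined by the $\Psi_l,s_l$ with $l<i$.

Take $\Psi_1=\mu|\xi|^{-2}\tilde aF(\omega)$. Then $b_1=-\mu\tilde aF''$, so $\mathcal R_1=0$. For $i=2,\dots,N$, solve in turn, with zero initial data,
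$$
Ls_i=\langle f_i\rangle,\qquad L_0b_i=f_i-\langle f_i\rangle-(\xi\cdot\mathcal Ts_i)\,\partial_\omega b_1 .
$$
The first source is slow. The second is fast and has zero average. So $\Psi_i=-|\xi|^{-2}\partial_\omega^{-2}b_i$, defined using zero-mean primitives, is fast, and $\mathcal R_i=0$.

**Conclusion.** At $t=0$, only $\Psi_1=aF(\omega)$ survives. This gives the stated initial value.

Since $\varepsilon^{N+1}$ divides $\mathcal R$, we have (i).

By (2), $B[\sigma]-B[\rho]=B[s]+\varepsilon^{-1}(d^{\otimes3}\Psi)^\lambda$. The term of order $\varepsilon^0$ comes from $\xi^{\otimes3}\partial_\omega^3\Psi_1=\tilde aAF'''p^{\otimes3}$, and all other terms carry a factor $\varepsilon$. This gives (ii).

Finally, every derivative of a fast function is supported in $K_t$ and is at most $A$ times a polynomial bound. The fast part of $r$ starts at order $\varepsilon$, and the slow part at order $\varepsilon^2$. This gives (iii). ∎

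## 5. The cascade

Let $\ell_1$ be large and $\ell_{j+1}=\ell_j^3$. For $j\ge1$, define
$$
\theta_j=(-1)^j\ell_j^{-7},\qquad h_j=\theta_j^{-12},\qquad \tau_j=|\theta_j|^9,\qquad \delta_j=h_j^{-2},\qquad \lambda_j=\exp(\ell_j^2).
$$
Thus $\theta_{j+1}=-\theta_j^3$ and $\tau_j=(h_j|\theta_j|^3)^{-1}$. We assume $\sum_j\ell_j^{-1}\le\frac14$.

Fix an even $\chi\in C_c^\infty(\{|x|<1\})$ with $0\le\chi\le1$ and $\chi(0)=1$. Set
$$
\begin{gathered}
a_j(x)=h_j\,\chi(e^{\ell_j}x),\qquad F_j(\omega)=-\delta_j\sum_{l\ge1}(1-\delta_j)^{l-1}\frac{\sin l\omega}{l^3},\\
w_j=-\lambda_j^{-3}\Delta\big[a_j(x)\,F_j(\lambda_j\,n(\theta_j)\cdot x)\big].
\end{gathered}\tag{10}
$$
Each $w_j$ is odd. We have $F_j'''=\delta_j\sum_{l\ge1}(1-\delta_j)^{l-1}\cos l\omega$. The Poisson kernel $1+2\sum_{l\ge1}(1-\delta_j)^l\cos l\omega$ is positive, and $\delta_j\le\frac12$. Therefore
$$
-\delta_j\le F_j'''\le1=F_j'''(0). \tag{11}
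$$

Let $\rho_0=0$, and let $\rho_j$ be the odd solution of (1) with
$$
\rho_j(0)=w_1+\dots+w_j .
$$
Write $B_j=B[\rho_j]$ and $H_j=H[\rho_j]$.

**Proposition 7.** *If $\ell_1$ is large enough, every $\rho_j$ exists and is admissible on $[0,1]$. For all $j\ge1$:*

*(a) $\|\rho_j\|_6\le\lambda_j^8$;*

*(b) $H_j\ge H_{j-1}-\ell_j^{-1}I$ on $[0,1]\times\Omega$;*

*(c) $|B_j(t,0)-h_j\,n(\theta_j)^{\otimes3}|\le h_j\theta_j^4$ for $0\le t\le\tau_j$.*

*Moreover:*

*(d) for each $k$ and all sufficiently large $j$, $\|\rho_j(t)-\rho_{j-1}(t)\|_{H^k}\le\lambda_j^{-1}$ for $\tau_{j-1}\le t\le1$;*

*(e) the sequence $\rho_j$ converges in $C([0,1];C^\alpha)$ for every $0<\alpha<1$.*

The proof uses the ordering $\ell_j^{2/3}\ll\ell_j\ll\ell_j^2\ll\ell_j^{7/3}$. These are the logarithmic sizes of, respectively, the background norms, the inverse radius of the new wave, its frequency, and its damping.

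*Proof.* We prove existence, admissibility and (a)–(c) by induction. Suppose they hold for all indices below $j$; for $j=1$ we use only $\rho_0=0$. By (b), $H_{j-1}\ge-\frac14I$.

All exponents below are independent of $j$ and $\ell_1$. Steps 1–4 use finitely many inequalities that hold once $\ell_j$ exceeds an absolute constant. This fixes $\ell_1$.

**Step 1: sizes.** From (10),
$$
\|a_j\|_{C^k}+\|F_j\|_{C^k}\le e^{c_k\ell_j},\qquad \|\rho_j(0)\|_{H^k}\le\lambda_j^{c_k}.
$$
By Lemma 3(b), after enlarging $c_k\ge k$, every admissible $\rho_i$ satisfying (a) obeys
$$
\|\rho_i\|_k\le\lambda_i^{c_k}\qquad(k\ge0). \tag{12}
$$
In particular, $\|\rho_{j-1}\|_k\le\exp(c_k\ell_j^{2/3})$.

Apply Section 4 with background $\rho_{j-1}$ and $(\vartheta,a,F,\lambda)=(\theta_j,a_j,F_j,\lambda_j)$. For every $N$, the approximation $\sigma$ from Lemma 6 has the same initial value $\rho_j(0)$. Its constant satisfies
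$$
\Theta\le\exp(C_{N,k}\,\ell_j). \tag{13}
$$

Put $N_0=7\kappa+1$. Call a pair $(N,k)$ *available* if $N\ge N_0$, $k\ge7$ and $\ell_j\ge2C_{N,k}$. For such a pair, $\Theta\le\lambda_j^{1/2}$. We take $\ell_1$ so large that $(N_0,7)$ is available for every $j$. Any other pair with $N\ge N_0$ and $k\ge7$ is available for all large $j$.

**Step 2: the wave is damped before $p_2$ can change sign.** Put $\eta_j=\exp(2-\ell_j^{7/3}/5)$.

For $j\ge2$, statement (c) at index $j-1$ lets us apply Lemma 5, with $1/|\theta_{j-1}|=\ell_j^{7/3}$. Points of $K_t$ have labels $|y|\le e^{-\ell_j}$. By (9) and (12), the values of $\beta$ and $\log A$ on $K_t$ differ from those at the origin by at most
$$
\exp(C\ell_j^{2/3}-\ell_j)\le\tfrac12 .
$$
Since $\cos\frac32>0$, there is $t_*\le\tau_{j-1}$ such that
$$
p_2>0\ \text{ on }K_t\ \text{ for }t\le t_*,\qquad A\le\eta_j\ \text{ on }K_t\ \text{ for }t\ge t_*. \tag{14}
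$$
For $j=1$ the background is zero, and $p_2=\cos\theta_1>0$ at all times.

**Step 3: the exact solution.** Let $(N,k)$ be any available pair. By Lemma 6(ii), $H[\sigma]-H_{j-1}$ is within $\lambda_j^{-1/2}$ of
$$
\tilde aAF_j'''(\lambda_j\phi)\,p_2\;p\otimes p .
$$
This matrix vanishes outside $K_t$. Where $p_2>0$, it is at least $-3h_j\delta_jI$, by (9) and (11). Elsewhere it is at least $-h_j\eta_jI$, by (14). Therefore
$$
H[\sigma]-H_{j-1}\ge-\big(3h_j^{-1}+h_j\eta_j+\lambda_j^{-1/2}\big)I\ge-\frac1{2\ell_j}I. \tag{15}
$$
In particular, $H[\sigma]\ge-\frac12I$.

By Lemma 6(iii) and $\|\rho_{j-1}\|_k\le\Theta$, we have
$$
\|\sigma\|_l\le\lambda_j^l\qquad(1\le l\le k). \tag{16}
$$
By Lemma 6(i), the residual satisfies $\|R\|_0\le\lambda_j^{1-N}\le\lambda_j^{-7\kappa}$.

So Lemma 4 applies with $\Lambda=\lambda_j^7$. The solution $\rho_j$ exists and is admissible on $[0,1]$, and
$$
\|\rho_j-\sigma\|_6\le\lambda_j^{-14},\qquad \|\rho_j-\sigma\|_0\le\lambda_j^{15-N}. \tag{17}
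$$
With the pair $(N_0,7)$, estimates (15)–(17) prove (a) and (b).

**Step 4: the origin.** On $[0,\tau_j]$ we have $|B_{j-1}(t,0)|\le2\theta_j^{-4}$. For $j\ge2$ this follows from (c) at index $j-1$, because $h_{j-1}=\theta_j^{-4}$. For $j=1$ it is trivial. By (8), at the origin,
$$
|\beta-\theta_j|+|\log A|\le4\theta_j^{-4}\tau_j=4|\theta_j|^5\qquad(0\le t\le\tau_j).
$$
At the origin we also have $\phi=0$ and $\tilde a=h_j$. Lemma 6(ii), (11) and (17) now give
$$
|B_j(t,0)-h_j\,n(\theta_j)^{\otimes3}|\le2\theta_j^{-4}+C|\theta_j|^{-7}+1\le\theta_j^{-8}=h_j\theta_j^4 .
$$
This proves (c) and closes the induction.

**Step 5: convergence.** Fix $k\ge4$ and an integer $N\ge\max(N_0,c_{2k}+20)$. For large $j$, the pair $(N,2k)$ is available. Its approximation $\sigma$ has initial value $\rho_j(0)$, so Step 3 compares it with the same solution $\rho_j$. By (12), (16) and (17),
$$
\|\rho_j-\sigma\|_k\le C\|\rho_j-\sigma\|_0^{1/2}\|\rho_j-\sigma\|_{2k}^{1/2}\le C\lambda_j^{(15-N+c_{2k})/2}\le C\lambda_j^{-5/2}.
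$$
For $t\ge\tau_{j-1}$, Lemma 6(iii) and (14) give
$$
\|\sigma(t)-\rho_{j-1}(t)\|_{H^k}\le\lambda_j^{-3/2}+\lambda_j^k\eta_j .
$$
Since $\eta_j$ decays faster than every power of $\lambda_j^{-1}$, (d) follows.

For (e), use the pair $(N_0,7)$. Lemma 6(iii), (13) and (17) give
$$
\sup_t\|\rho_j(t)-\rho_{j-1}(t)\|_{C^l}\le e^{C\ell_j}\lambda_j^{l-1}\qquad(l=0,1).
$$
By interpolation, the $C^\alpha$ norm is at most $Ce^{C\ell_j}\lambda_j^{\alpha-1}$. This is summable in $j$. ∎

## 6. Proof of the theorem

Let $\rho_\infty=\lim_j\rho_j$. By (e), it belongs to $C([0,1];C^\alpha)$ for every $0<\alpha<1$, and $\rho_\infty(0)=\sum_jw_j$. By (d) and $\tau_j\to0$, the convergence also holds in $C([\tau,1];H^k)$ for all $\tau>0$ and all $k$. Hence $\rho_\infty$ is an odd smooth solution of (1) on $(0,1]$.

Put $H_\infty=H[\rho_\infty]$. Summing (b) gives
$$
H_\infty\ge H_j-I\quad\text{on }(0,1]\times\Omega,\qquad j\ge0 .
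$$
By (c), for $j\ge1$ and $0<t\le\tau_j$,
$$
(H_\infty)_{11}(t,0)\ge h_j(\sin^2\theta_j\cos\theta_j-\theta_j^4)-1\ge\tfrac12\theta_j^{-10}-1 .
$$
Thus $(H_\infty)_{11}(t,0)\to+\infty$ as $t\downarrow0$. Since $(H_\infty)_{22}\ge-1$, also $\operatorname{tr}H_\infty(t,0)\to+\infty$.

Now reverse time:
$$
\rho(t)=-\rho_\infty(\tfrac12-t)\quad(0\le t<\tfrac12),\qquad \rho_{\rm in}=-\rho_\infty(\tfrac12).
$$
This is an odd smooth solution of (1). By (3),
$$
\partial_{x_1}u_1(t,0)=(H_\infty)_{11}(\tfrac12-t,0),\qquad \partial_{x_2}\rho(t,0)=\operatorname{tr}H_\infty(\tfrac12-t,0).
$$
Both tend to $+\infty$ as $t\uparrow\frac12$. By uniqueness, the maximal lifespan is $T_*=\frac12$. The $L^2$ statements follow from conservation of $\|\rho\|_{L^2}$ and $|m|\le1$. The $C^\alpha$ limit of $\rho(t)$ is $-\rho_\infty(0)=-\sum_jw_j$.

It remains to check compact support when $\Omega=\mathbb R^2$. Oddness gives $\nabla\pi_j(t,0)=0$, so admissibility gives $x\cdot\nabla\pi_j\ge-|x|^2$. By (5), the flow of $\rho_j$ satisfies
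$$
\partial_t|X_j|\le|X_j|+\|\rho_j(0)\|_{L^\infty}.
$$
The data $\rho_j(0)$ are supported in the unit disc, and they are uniformly bounded by (e). Hence all $\rho_j(t)$, and therefore $\rho_{\rm in}$, are supported in one fixed disc. ∎
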